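\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\UFl}{\overline{\Fl}}
\newcommand{\Bg}{\mathrm{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

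\begin{document}

\begin{abstract}
We find the growth rate of the mod $p$ cohomology of the real and complex unordered flag manifolds at every prime. In the complex case we also determine, in all ranks, the exponent of the integral cohomology and the Lusternik--Schnirelmann category. We deduce that every complex normed space of dimension $n$ has at least $n^2-n+1$ Auerbach bases and that a generic real one has at least $\sqrt{n!}$. We construct an open set of real norms with exactly $n!$.
\end{abstract}

\title[Unordered flag manifolds and Auerbach bases]{Growth, torsion and category of unordered flag manifolds, and the number of Auerbach bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\CC$, let $d$ be its real dimension, and write $U_n$ for $O(n)$ or $U(n)$ accordingly. The monomial matrices form a subgroup $N_n=U_1\wr\Sigma_n$ of $U_n$, and the complete unordered flag manifold is
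\[
\UFl_n(\K)=U_n/N_n .
\]
Its points, which we call frames, are the sets of $n$ mutually orthogonal lines in $\K^n$. It is a closed connected manifold of dimension $d\binom n2$, the quotient of the usual flag manifold $\Fl_n(\K)$ by a free action of $\Sigma_n$. Over $\CC$, the group $N_n$ is the normalizer of a maximal torus. Over $\R$, it is the Coxeter group $\Bg_n$, and $\UFl_n(\R)=SO(n)/\Bg_n^+$, where $\Bg_n^+$ is the alternating subgroup.

The cohomology of these manifolds was the main motivation for the study of $H^*(\Bg_n^+;\F_2)$ by Guerra--Jana \cite{GJ-B}. In \cite{GJ-Fl}, the same authors prove homological stability, compute the stable cohomology rings, and describe a spectral sequence procedure for the unstable groups. It has been carried out mod $2$ for some $n\leq5$ and mod $p$ for $n=p$ (see also Guerra--Jana--Maiti \cite{GJM}). For general $n$, as far as we know, neither the size of the unstable cohomology nor the order of its torsion had been found.

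The unstable range is the one that matters for a classical counting problem. An Auerbach basis of an $n$-dimensional normed space is a basis of unit vectors whose dual basis also consists of unit vectors. Such bases are counted up to permutations and unit scalars. Weber--Wojciechowski \cite{WW} proved a conjecture of Pe{\l}czy\'nski by showing that there are always at least $\binom n2+1$ of them, and they obtained $2^{\lfloor n/2\rfloor}+4$ for generic real norms with $n\geq3$. The first bound comes from the Lusternik--Schnirelmann category of $\UFl_n(\K)$, the second from its Betti numbers and fundamental group. Only the real category was known exactly (see also Blagojevi\'c--Karasev \cite{BK}), and \cite{GJM} improves the other estimates for small $n$. A bound $n!$ for generic complex norms is also stated in \cite{WW}. It is derived from the assertion that $H^*(\UFl_n(\CC);\mathbb Q)$ has dimension $n!$, whereas this space is rationally acyclic \cite{GJM}, so we regard it as unproved.

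This paper addresses these questions for all $n$. We prove the following.
\begin{itemize}
\item The total dimension of $H^*(\UFl_n(\K);\F_p)$ is $n^{n/p}e^{O(n)}$, unless $\K=\R$ and $p$ is odd, in which case it is $n^{n/p^2}e^{O(n)}$ (Theorem \ref{thm:growth}).
\item The reduced integral cohomology of $\UFl_n(\CC)$ has exponent exactly $\lcm(1,\dots,n)$ (Theorem \ref{thm:exponent}).
\item The fundamental class of $\UFl_n(\K)$ is non-zero in $H_*(\Sigma_n;\F_2)$. Hence $\cat(\UFl_n(\CC))=n(n-1)$, twice the known lower bound (Theorem \ref{thm:category}).
\end{itemize}
Our main application is Theorem \ref{thm:Auerbach}. Every complex normed space of dimension $n$ has at least $n^2-n+1$ Auerbach bases. Moreover, the least number $a_n(\K)$ of Auerbach bases of a generic norm satisfies
\[
\sqrt{n!}\leq a_n(\R)\leq n!,\qquad \sqrt{n!}\leq a_n(\CC)\leq(2n-1)!!.
\]
Thus $\log a_n(\K)$ has order exactly $n\log n$. We do not determine its leading constant, and we do not give a closed formula for the individual Betti numbers.

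The cohomological arguments avoid computing the differentials of the spectral sequence of \cite{GJ-Fl}. For the growth rate, we compare $\UFl_n(\K)$ with the classifying space $B(N_n)$ in both directions. For the exponent, we study an equivariant class that measures the difference between the identity and the idempotent given by the Becker--Gottlieb transfer \cite{BG}. We reduce it with an invariant vector field, a device that goes back to Brumfiel--Madsen \cite{BM}. For the category, we localize at the fixed points of the diagonal sign matrices.

The upper bounds on $a_n(\K)$ require a different tool, because few functions on $\UFl_n(\K)$ come from norms. We build a Morse function of the required form by separating the vectors of a frame one coordinate at a time. This is inspired by the Fox--Neuwirth cells \cite{FN} used in \cite{GJ-B}.

The remaining sections are arranged as follows:
\begin{itemize}
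\item Section 2 collects the facts that we need about the homology of $B(N_n)$ and about actions of elementary abelian $2$-groups.
\item In Section 3, we compare $\UFl_n(\K)$ with $B(N_n)$ (Subsection 3.1), deduce the growth rate (Subsection 3.2), and give an explicit lower bound mod $2$ (Subsection 3.3).
\item Section 4 bounds the integral torsion from above (Subsection 4.1) and shows that the bound is attained (Subsection 4.2).
\item In Section 5, we evaluate a characteristic number (Subsection 5.1) and deduce the category (Subsection 5.2).
\item Section 6 contains the construction of our Morse functions.
\item Section 7 applies these results to Auerbach bases.
\end{itemize}

\section{Review of the homology of \texorpdfstring{$B(N_n)$}{B(Nn)} and of localization}

Fix a prime $p$. We put $\nu=0$ if $\K=\R$ and $p$ is odd, and $\nu=1$ otherwise. If $\nu=1$, then $H_*(B(U_1);\F_p)$ has a basis of classes $y_l$ of degree $dl$, for $l\geq0$. If $\nu=0$, then only $y_0$ occurs. Since $B(N_n)$ is the $n$-th extended power of $B(U_1)$, its homology is described by Dyer--Lashof operations. We call $n$ the component of a class in $H_*(B(N_n);\F_p)$.

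\begin{theorem}[{\cite[Part I, Section 4]{CLM}}, particular case]\label{thm:CLM}
The algebra $\bigoplus_nH_*(B(N_n);\F_p)$ is free graded commutative on the classes $y_l$, of component $1$, and on the following classes of component $p^k$, where $k\geq1$ and all $s_j\geq1$:
\begin{itemize}
\item if $p=2$, the classes $Q^{s_1}\cdots Q^{s_k}y_l$ with $s_{j-1}\leq2s_j$ and $s_1-\sum_{j\geq2}s_j>|y_l|$, where $Q^s$ has degree $s$;
\item if $p$ is odd, the classes $\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_k}Q^{s_k}y_l$ with $\epsilon_j\in\{0,1\}$, $s_{j-1}\leq ps_j-\epsilon_j$ and $2s_1-\sum_{j\geq2}(2s_j(p-1)-\epsilon_j)>|y_l|$, where $\beta^\epsilon Q^s$ has degree $2s(p-1)-\epsilon$.
\end{itemize}
\end{theorem}

We write $\eu$ for Euler classes, ordinary or equivariant. With mod $2$ coefficients, these are top Stiefel--Whitney classes. We will use Smith's inequality and the localization formula in the following form.

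\begin{theorem}[see \cite{AP,tD}]\label{thm:localization}
Let an elementary abelian $2$-group $E$ act smoothly on a closed manifold $Z$.
\begin{enumerate}
\item $\dim H^*(Z^E;\F_2)\leq\dim H^*(Z;\F_2)$.
\item For all $\alpha\in H_E^*(Z;\F_2)$, in the fraction field of $H^*(E;\F_2)$,
\[
\int_Z\alpha=\sum_C\int_C\frac{\alpha|_C}{\eu(\mathcal N_C)},
\]
where $C$ runs over the components of $Z^E$ and $\mathcal N_C$ is the normal bundle of $C$.
\end{enumerate}
\end{theorem}

\section{The mod \texorpdfstring{$p$}{p} picture: growth of the Betti numbers}

For a space $Z$ and a real number $i\geq0$, we let $h(Z,i)=\sum_{j\leq i}\dim H^j(Z;\F_p)$.

\subsection{Comparison with the classifying space}

\begin{lemma}\label{lem:comparison}
There is an absolute constant $C$ such that, for $0\leq i\leq n^2$,
\[
\left|\log h(\UFl_n(\K),i)-\log h(B(N_n),i)\right|\leq Cn.
\]
\end{lemma}
\begin{proof}
Write $\UFl_n(\K)=G/H$, where $(G,H)$ is $(U(n),N_n)$ or $(SO(n),\Bg_n^+)$. As $G$ is connected, the Serre spectral sequences of $G\to G/H\to B(H)$ and $G/H\to B(H)\to B(G)$ have constant coefficients. Since $\dim H^*(G;\F_p)\leq2^n$, they give
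\[
h(G/H,i)\leq2^n\,h(B(H),i),\qquad h(B(H),i)\leq h(B(G),n^2)\,h(G/H,i).
\]
The ring $H^*(B(G);\F_p)$ is polynomial with at most two generators in each degree. Evaluating its Poincar\'e series at $e^{-1/n}$, we obtain
\[
\log h(B(G),n^2)\leq n-2\sum_{j\geq1}\log(1-e^{-j/n})=n+2\sum_{l\geq1}\frac1{l(e^{l/n}-1)}\leq n+\frac{\pi^2}3n.
\]

It remains to compare $\Bg_n^+$ with $\Bg_n$. Both map onto $\Sigma_n$ with kernel a $2$-group, so they have the same cohomology when $p$ is odd. For $p=2$, let $b_j^+$ and $b_j$ be their Betti numbers. The Gysin sequence of the double covering gives $b_j^+\leq2b_j$ and $b_j\leq b_{j-1}+b_j^+$. Therefore
\[
\tfrac12h(B(\Bg_n^+),i)\leq h(B(\Bg_n),i)\leq(i+1)\,h(B(\Bg_n^+),i).\qedhere
\]
\end{proof}

\subsection{The growth rate}

The count below also shows how the cohomology builds up between degrees $n$ and $n^2$.

\begin{theorem}\label{thm:growth}
Fix $p$ and $0<\theta\leq1$, and let
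\[
\rho=\max_{k\geq0}\frac{(k+\nu)\theta-1}{p^k}.
\]
Then $h(\UFl_n(\K),n^{1+\theta})=n^{\rho n}e^{O(n)}$. In particular,
\[
\dim H^*(\UFl_n(\K);\F_p)=\begin{cases}n^{n/p^2}e^{O(n)}&\text{if }\K=\R\text{ and }p\text{ is odd},\\ n^{n/p}e^{O(n)}&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
The maximum exists, is positive, and is attained at some $k\geq1$. The last formula is the case $\theta=1$. By Lemma \ref{lem:comparison}, we may replace $\UFl_n(\K)$ with $B(N_n)$.

For the upper bound, put $\sigma=\frac12n^{-\rho}$ and $\tau=\exp(-n^{-\theta})$, so that $(1-\tau)^{-1}\leq2n^\theta$. Give a class of component $m$ and degree $j$ the weight $\sigma^m\tau^j$. A generator of component $p^k$ in Theorem \ref{thm:CLM} is determined by $y_l$ and by the degrees of its $k$ operations. Hence the sum of the weights of all generators is at most
\[
\sum_{k\geq0}2^{-p^k}n^{-\rho p^k}(2n^\theta)^{k+\nu}\leq n\sum_{k\geq0}2^{k+1-2^k}\leq3n.
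\]
Each of these weights $x$ is at most $1/2$, so $(1-x)^{-1}\leq e^{2x}$. The sum of the weights of all monomials is thus at most $e^{6n}$. A monomial of component $n$ and degree at most $n^{1+\theta}$ has weight at least $\sigma^ne^{-n}$. We conclude that
\[
h(B(N_n),n^{1+\theta})\leq2^ne^{7n}n^{\rho n}.
\]

For the lower bound, fix $k\geq1$ attaining the maximum. We only use generators of component $p^k$ without Bocksteins, which are polynomial generators. They are indexed by the integer points $(s_1,\dots,s_k,l)$ of a cone in $\R^{k+\nu}$, where $l$ is omitted if $\nu=0$. This cone has non-empty interior. Indeed, the point $s_j=p^{k-j}$, $l=0$ satisfies the last inequality of Theorem \ref{thm:CLM} strictly. If we take $s_j=(p-\eta)^{k-j}$ and, when $\nu=1$, $l=\eta$, with $\eta>0$ small, all the inequalities are strict.

The degree is a linear function on this cone. Hence there is $c>0$ such that, for large $n$, the number $g$ of these generators of degree at most $n^\theta$ is at least $cn^{(k+\nu)\theta}$. Let $m=\lfloor n/p^k\rfloor$. Multiplying $m$ of them with $y_0^{n-mp^k}$, we obtain
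\[
h(B(N_n),n^{1+\theta})\geq\binom{g+m-1}m\geq\left(\frac gm\right)^m\geq\left(cn^{\rho p^k}\right)^m=n^{\rho n}e^{O(n)}.\qedhere
\]
\end{proof}

\subsection{Fixed frames and an explicit bound}

From now on, $E\leq U_n$ is the group of diagonal matrices with entries $\pm1$, and $e_1,\dots,e_n$ is the standard basis of $\K^n$. We write $H^*(E;\F_2)=\F_2[x_1,\dots,x_n]$, where $x_a$ corresponds to the $a$-th diagonal entry. A matching is a set $M$ of disjoint $2$-element subsets of $\{1,\dots,n\}$, and $M^c$ is the set of indices that it does not cover.

\begin{lemma}\label{lem:fixed}
A set of mutually orthogonal lines in $\K^n$ is $E$-invariant if and only if it consists of coordinate lines $\langle e_a\rangle$ and of pairs $\{\langle e_a+\zeta e_b\rangle,\langle e_a-\zeta e_b\rangle\}$ with $|\zeta|=1$.
\end{lemma}
\begin{proof}
A line spanned by a vector with $s$ non-zero coordinates has an orbit of $2^{s-1}$ lines, contained in a subspace of dimension $s$. These can be mutually orthogonal only if $s\leq2$. For $s=2$, they are orthogonal exactly when the two coordinates have the same modulus.
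\end{proof}

\begin{corollary}\label{cor:explicit}
For all $n$,
\[
\dim H^*(\UFl_n(\K);\F_2)\geq\mu_n(\K):=\sum_{m=0}^{\lfloor n/2\rfloor}\frac{d^m\,n!}{2^m\,m!\,(n-2m)!}\geq\sqrt{n!}.
\]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:fixed}, the fixed set of $E$ has one component $\PP^{d-1}(\R)^{|M|}$ for each matching $M$. The first inequality is then Theorem \ref{thm:localization}(1). The number $\mu_n(\R)$ counts the solutions of $g^2=1$ in $\Sigma_n$. It is therefore the sum of the degrees of the irreducible characters of $\Sigma_n$, whose squares add up to $n!$.
\end{proof}

\section{The integral picture: the exponent of the torsion}

In this section $\K=\CC$, $X_n=\UFl_n(\CC)$ and $L_n=\lcm(1,\dots,n)$. Our aim is the following statement.

\begin{theorem}\label{thm:exponent}
The least positive integer annihilating $\widetilde H^*(\UFl_n(\CC);\Z)$ is $\lcm(1,\dots,n)$.
\end{theorem}

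It is the combination of Corollary \ref{cor:upper} and Proposition \ref{prop:lower} below. Both use the embeddings $\iota\colon X_j\times X_{n-j}\to X_n$ given by the union of frames.

\subsection{The diagonal and the Euler class}

The standard frame $o\in X_n$ is fixed by $N_n$. Let $\mathcal O$ be the orientation system of the tangent bundle, regarded as a local system on the Borel construction. Let $[o]$ be the equivariant Gysin image of $1$ under the inclusion of $o$. We define
\[
\delta_n=[o]-\eu(TX_n)\in H_{N_n}^{n(n-1)}(X_n;\mathcal O).
\]

\begin{lemma}\label{lem:delta}
$L_n\delta_n=0$.
\end{lemma}
\begin{proof}
We use induction on $n$, starting from $\delta_1=0$. Let $0<j<n$ and $N'=N_j\times N_{n-j}$. The circle of matrices $\operatorname{diag}(zI_j,I_{n-j})$ is central in $N'$. Being connected, it fixes a frame only if it fixes each of its lines. Its fixed set is therefore $X'=\iota(X_j\times X_{n-j})$. It acts on the normal spaces $\operatorname{Hom}(\CC^{n-j},\CC^j)$ by scalar multiplication. In particular, the normal bundle $\mathcal N$ of $X'$ is a complex $N'$-bundle, and $\mathcal O$ restricts to the orientation system of $X'$.

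The circle generates an $N'$-invariant vector field that vanishes exactly on $X'$. On an invariant tubular neighborhood, $TX_n$ is the pullback of $TX'\oplus\mathcal N$, and the field is $v\mapsto(0,\sqrt{-1}\,v)$. Pulling back the Thom class of $TX_n$ along it gives the product of $\eu(TX')$ with the Thom class of $\mathcal N$. Hence, in $N'$-equivariant cohomology,
\[
\eu(TX_n)=\iota_!\left(\eu(TX_j)\times\eu(TX_{n-j})\right).
\]
Since also $[o]=\iota_!([o]\times[o])$, we obtain
\[
\res^{N_n}_{N'}(\delta_n)=\iota_!\left(\delta_j\times[o]+\eu(TX_j)\times\delta_{n-j}\right).
\]
By induction, $L_{n-1}$ annihilates this class. Applying the transfer, we get $\binom njL_{n-1}\delta_n=0$ for all $0<j<n$. The greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise. In both cases it equals $L_n/L_{n-1}$.
\end{proof}

\begin{corollary}\label{cor:upper}
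$L_n$ annihilates $H^i(X_n;\Z)$ for all $i>0$.
\end{corollary}
\begin{proof}
We identify $U_n\times_{N_n}X_n$ with $X_n\times X_n$ by $[g,x]\mapsto(go,gx)$. The pullback of $\delta_n$ to this space is $[\Delta]-\pr_2^*\eu(TX_n)$, where $[\Delta]$ is the class of the diagonal, with coefficients in $\pr_2^*\mathcal O$. Let $\alpha\in H^i(X_n;\Z)$. Then $\eu(TX_n)\alpha=0$, because its degree exceeds $\dim X_n$. Multiplying the pullback of $\delta_n$ by $\pr_2^*\alpha$ and integrating along the fibers of $\pr_1$ therefore gives $\alpha$. By Lemma \ref{lem:delta}, $L_n\alpha=0$.
\end{proof}

\subsection{Classes of large order}

Let $\eta_n$ be the flat complex vector bundle on $X_n$ associated with the permutation representation of $\Sigma_n$.

\begin{lemma}\label{lem:base}
$c_{p-1}(\eta_p)$ is non-zero in $H^{2p-2}(X_p;\F_p)$.
\end{lemma}
\begin{proof}
We use mod $p$ coefficients. The map $H^*(B(U_p))\to H^*(B(N_p))$ is injective, because it is so after restriction to the maximal torus. Let $K^*$ be its cokernel. The products of $p$ classes $y_l$ have the same Poincar\'e series as $B(U_p)$, and the generators of component $p$ in Theorem \ref{thm:CLM} have degree at least $2p-3$. Hence $K^i=0$ for $i<2p-3$.

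The class $c_{p-1}$ of the permutation representation of $N_p$ restricts to $0$ on the torus. On a cyclic subgroup of order $p$ of $\Sigma_p$, it restricts to $(p-1)!\,u^{p-1}\neq0$, where $u$ generates $H^2$. So it is non-zero in $K^{2p-2}$.

The relative Serre spectral sequence of $X_p\to B(N_p)\to B(U_p)$ reads
\[
E_2^{s,t}=H^s(B(U_p))\otimes\widetilde H^t(X_p)\Rightarrow K^{s+t}.
\]
The lowest non-zero group $\widetilde H^t(X_p)$ survives, so $\widetilde H^t(X_p)=0$ for $t<2p-3$. As $H^1(B(U_p))=0$, the only term of total degree $2p-2$ is $E_2^{0,2p-2}$. Thus the restriction $K^{2p-2}\to H^{2p-2}(X_p)$ is injective.
\end{proof}

We pass to higher powers of $p$ with a standard Bockstein argument (compare \cite{Browder}).

\begin{proposition}\label{prop:lower}
If $k\geq1$ and $p^k\leq n$, then $H^{2p^{k-1}(p-1)}(X_n;\Z)$ surjects onto $\Z/p^k$.
\end{proposition}
\begin{proof}
The maps $\iota$ make $\bigoplus_nH_*(X_n;\Z/p^k)$ an associative ring. It is graded commutative, because exchanging the two factors amounts to the action of an element of the connected group $U_n$. By the Whitney formula, evaluation on the total Chern classes of the bundles $\eta_n$ is a ring homomorphism $\chi$ to $\Z/p^k$.

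We construct classes $z_k\in H_{2p^{k-1}(p-1)}(X_{p^k};\Z/p^k)$ such that $\chi(z_k)$ is a unit. Lemma \ref{lem:base} provides $z_1$. Let $\beta$ be the Bockstein of $\Z/p\to\Z/p^{k+1}\to\Z/p^k$, and let $\bar z_k$ be the reduction of $z_k$ mod $p$. By the Leibniz rule, $\beta(z_k^p)=p\,\bar z_k^{\,p-1}\beta(z_k)=0$. Hence $z_k^p$ lifts to a class $z_{k+1}$ with coefficients in $\Z/p^{k+1}$, and $\chi(z_{k+1})$ reduces to the unit $\chi(z_k)^p$.

Finally, we multiply $z_k$ by the class of a point of $X_{n-p^k}$. Evaluation on the product is the required surjection.
\end{proof}

\section{The fundamental class and the category}

\subsection{A characteristic number}

Let $n\geq2$, and let $q$ be the power of $2$ with $q/2<n\leq q$. We put
\[
m=n-q/2\geq1,\qquad r=q-n=n-2m\geq0.
\]
We write $x_{ab}=x_a+x_b$. For $S\subseteq\{1,\dots,n\}$, we let $\Delta_S$ be the product of the $x_{ab}$ with $a<b$ in $S$, and we abbreviate $\Delta_{\{1,\dots,n\}}$ to $\Delta$.

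\begin{lemma}\label{lem:Pfaffian}
In $\F_2[x_1,\dots,x_n]$, summing over the matchings with $m$ elements,
\[
\sum_{|M|=m}\Delta_{M^c}\prod_{\{a,b\}\in M}x_{ab}^{q-1}=\Delta.
\]
\end{lemma}
\begin{proof}
In the exterior algebra on $\epsilon_1,\dots,\epsilon_n$ over $\Z[x_1,\dots,x_n]$, let
\[
\vartheta_i=\sum_ax_a^i\epsilon_a,\qquad\omega=\sum_{i=0}^{q/2-1}\vartheta_i\vartheta_{q-1-i}.
\]
Multiplication by $\vartheta_0\cdots\vartheta_{r-1}$ kills the summands of $\omega$ with $i<r$. There are $m$ other summands, and they involve each of $\vartheta_r,\dots,\vartheta_{n-1}$ once. Therefore
\[
\vartheta_0\cdots\vartheta_{r-1}\,\frac{\omega^m}{m!}=\pm\vartheta_0\cdots\vartheta_{n-1}.
\]
We compare the coefficients of $\epsilon_1\cdots\epsilon_n$ mod $2$. Those of $\vartheta_0\cdots\vartheta_{r-1}$ and $\vartheta_0\cdots\vartheta_{n-1}$ are Vandermonde determinants. The coefficient of $\epsilon_a\epsilon_b$ in $\omega$ reduces to $\sum_{i=0}^{q-1}x_a^ix_b^{q-1-i}$, which is $x_{ab}^{q-1}$ because $q$ is a power of $2$. Expanding $\omega^m/m!$ as a sum over matchings gives the identity.
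\end{proof}

\begin{definition}
Let $Z$ be the manifold of sets of $2m$ mutually orthogonal lines in $\K^n$, endowed with a partition into pairs. Let $\xi$ be the real vector bundle of rank $m$ on $Z$ whose fiber consists of the real functions on these $2m$ lines that take opposite values on paired lines.
\end{definition}

The dimension of $Z$ is $d\left(\binom n2-\binom r2\right)=dm(q-1)$.

\begin{proposition}\label{prop:number}
$\int_Zw_m(\xi)^{d(q-1)}=1$ in $\F_2$.
\end{proposition}
\begin{proof}
The bundle $\xi$ is $E$-equivariant, so we can apply Theorem \ref{thm:localization}(2). At a fixed point, the lines are as in Lemma \ref{lem:fixed}, and paired lines have the same stabilizer. Hence coordinate lines are paired with coordinate lines, and $\langle e_a+\zeta e_b\rangle$ is paired with $\langle e_a-\zeta e_b\rangle$.

If a pair of coordinate lines occurs, it is constant along the fixed component. It gives an invariant section of $\xi$ without zeros there, so that component contributes $0$. The other components are $C_M\cong\PP^{d-1}(\R)^m$, one for each matching with $|M|=m$.

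Taking the span of each pair makes $Z$ a bundle, with fiber $\UFl_2(\K)^m$, over the manifold of sets of $m$ mutually orthogonal planes. The component $C_M$ lies over the point given by the decomposition
\[
\K^n=\K^{M^c}\oplus\bigoplus_{\{a,b\}\in M}\langle e_a,e_b\rangle.
\]
The tangent space of the base at this point has one summand $\operatorname{Hom}(V,V')$ for each unordered pair $V,V'$ of distinct summands of this decomposition. Its equivariant Euler class is
\[
\Bigl(\Delta\Big/\Bigl(\Delta_{M^c}\prod_{\{a,b\}\in M}x_{ab}\Bigr)\Bigr)^d.
\]

We now consider the factor $\UFl_2(\K)$ of the fiber corresponding to $\{a,b\}$. Taking the difference of the two orthogonal projections identifies it with the real projective space of trace-free self-adjoint operators on $\langle e_a,e_b\rangle$. The corresponding summand of $\xi$ becomes the tautological line bundle. As a representation of $E$, this space of operators is the sum of a trivial line and of $d$ copies of the character $x_{ab}$. The projectivization of the latter is the factor $\PP^{d-1}(\R)$ of $C_M$.

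Let $t$ be the first Stiefel--Whitney class of the tautological bundle of $\PP^{d-1}(\R)$. Both that bundle and the normal line bundle of $\PP^{d-1}(\R)$ have equivariant Euler class $x_{ab}+t$. This factor thus contributes
\[
\int_{\PP^{d-1}(\R)}(x_{ab}+t)^{d(q-1)-1}=\binom{d(q-1)-1}{d-1}x_{ab}^{d(q-2)}=x_{ab}^{d(q-2)},
\]
since the binomial coefficient is odd for $d=1,2$. Altogether,
\[
\int_Zw_m(\xi)^{d(q-1)}=\sum_{|M|=m}\Bigl(\frac{\Delta_{M^c}}{\Delta}\prod_{\{a,b\}\in M}x_{ab}^{q-1}\Bigr)^d.
\]
Raising to the power $d$ is additive in characteristic $2$, so the sum is $1$ by Lemma \ref{lem:Pfaffian}.
\end{proof}

\subsection{The Lusternik--Schnirelmann category}

We normalize the category so that $\cat(X)+1$ is the least number of open sets, each contractible in $X$, that cover $X$. Let $u_n\colon\UFl_n(\K)\to B(\Sigma_n)$ classify the covering $\Fl_n(\K)\to\UFl_n(\K)$.

\begin{theorem}\label{thm:category}
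For all $n$, the image under $u_n$ of the mod $2$ fundamental class of $\UFl_n(\K)$ is non-zero. Consequently $\cat(\UFl_n(\K))=d\binom n2$. In particular, $\cat(\UFl_n(\CC))=n(n-1)$.
\end{theorem}
\begin{proof}
We construct by induction classes $\kappa_n\in H^{d\binom n2}(\Sigma_n;\F_2)$ such that $u_n^*\kappa_n$ has integral $1$. For $n\leq1$ we take $\kappa_n=1$. For $n\geq2$, let $\Gamma=\Sigma_r\times(\Sigma_2\wr\Sigma_m)\leq\Sigma_n$. Let $w\in H^m(\Sigma_2\wr\Sigma_m;\F_2)$ be the top Stiefel--Whitney class of the signed permutation representation.

The quotient $\Fl_n(\K)/\Gamma$ is a bundle over $Z$ with fiber $\UFl_r(\K)$. On it, $\kappa_r$ pulls back to a class restricting to the top class of each fiber. By Proposition \ref{prop:number}, $w^{d(q-1)}$ gives the pullback of the top class of $Z$. Hence the pullback of $\kappa_r\times w^{d(q-1)}$ has integral $1$. We let $\kappa_n$ be the transfer of $\kappa_r\times w^{d(q-1)}$ from $\Gamma$ to $\Sigma_n$. It has the desired property, because transfers commute with pullbacks of coverings and preserve integrals.

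Let $D=d\binom n2$. The category of a closed connected manifold is at most its dimension. If it were smaller than $D$, the covering would be trivial over each member of a cover by $D$ open sets. Then $u_n$ would factor up to homotopy through the quotient of the $D$-fold join of $\Sigma_n$, a complex of dimension $D-1$ (see \cite{Schwarz}). This contradicts $u_n^*\kappa_n\neq0$.
\end{proof}

\section{The geometric picture: Morse potentials}

\begin{definition}
A potential on $\UFl_n(\K)$ is a function of the form
\[
F_f(\{\ell_1,\dots,\ell_n\})=f(\ell_1)+\dots+f(\ell_n),
\]
where $f$ is a smooth real function on $\PP^{n-1}(\K)$.
\end{definition}

Potentials form a vector space. They will appear in Section 7 as first variations of the Euclidean norm. This section proves the following result.

\begin{theorem}\label{thm:Morse}
There is a Morse potential with exactly $n!$ critical points on $\UFl_n(\R)$, and one with exactly $(2n-1)!!$ critical points on $\UFl_n(\CC)$.
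\end{theorem}

\subsection{Two lemmas on critical points}

We allow the critical set of a Morse--Bott function to have components of different dimensions. The first lemma is standard.

\begin{lemma}\label{lem:perturbation}
Let $F_0$ be a smooth Morse--Bott function with compact critical set $C$, and let $K$ be a compact neighborhood of $C$. Let $F_1$ be a smooth function whose restriction to $C$ is Morse. For small $\varepsilon>0$, the critical points of $F_0+\varepsilon F_1$ in $K$ are non-degenerate, and they are as many as those of $F_1|_C$.
\end{lemma}
\begin{proof}
For small $\varepsilon$, these points lie in any prescribed tubular neighborhood of $C$. By the implicit function theorem, the restriction of $F_0+\varepsilon F_1$ to the small fiber over $c\in C$ has a unique critical point $\sigma_\varepsilon(c)$. It is non-degenerate and depends smoothly on $(c,\varepsilon)$, with $\sigma_0(c)=c$. The critical points that we seek correspond, preserving non-degeneracy, to those of
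\[
(F_0+\varepsilon F_1)\circ\sigma_\varepsilon=F_0|_C+\varepsilon\left(F_1|_C+\varepsilon G(\cdot,\varepsilon)\right),
\]
where $G$ is smooth. Since $F_0|_C$ is locally constant, the claim follows from the stability of Morse functions.
\end{proof}

The second lemma is an elementary fact about power sums (compare \cite{Arnold}).

\begin{lemma}\label{lem:power sums}
The following statements hold.
\begin{enumerate}
\item For $k\geq2$, the function $\sum x_i^3$ is Morse on the unit sphere of $\{x\in\R^k:\sum x_i=0\}$. Its critical points are the vectors whose entries take exactly two values.
\item For $k\geq1$, the function $\sum|x_i|^4$ is Morse--Bott on the unit sphere of $\K^k$. Its critical set is the union of the $N_k$-orbits of the vectors $s^{-1/2}(e_1+\dots+e_s)$, for $1\leq s\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Lagrange equations are $3x_i^2=2\lambda x_i+\mu$. They can be solved for $\lambda$ and $\mu$ exactly when the entries take two values $a>b$, and then $2\lambda=3(a+b)$. The tangent space consists of the vectors with sum zero on each of the two corresponding sets of indices. The Hessian is the restriction of the diagonal form with entries $6x_i-2\lambda$. These are $3(a-b)$ on the first set and $-3(a-b)$ on the second, so it is non-degenerate.

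(2) The Lagrange equations say that all non-zero entries have the same modulus. On the sphere,
\[
\sum_i|x_i|^4=\frac1s+\sum_{i\leq s}\Bigl(|x_i|^2-\frac1s\Bigr)^2-\frac2s\sum_{i>s}|x_i|^2+\sum_{i>s}|x_i|^4.
\]
Hence the kernel of the Hessian at $s^{-1/2}(e_1+\dots+e_s)$ consists of the variations of the phases of $x_1,\dots,x_s$. This is the tangent space of the orbit.
\end{proof}

\subsection{Clustered matrices and their successors}

We represent a frame by a matrix in $U_n$ whose columns span its lines, and we fix the rows one at a time.

\begin{definition}
A $j\times n$ matrix $R$ over $\K$ with orthonormal rows is clustered if it has exactly $j$ distinct non-zero columns $y_1,\dots,y_j$. We let $J_c$ be the set of positions of the column $y_c$, we let $J_0$ be that of the zero columns, and we put $k_c=|J_c|$. We denote by $U_R\subseteq U_n$ the set of matrices whose first $j$ rows form $R$, and by $X_R$ its image in $\UFl_n(\K)$.
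\end{definition}

Since $R$ has rank $j$, the columns $y_c$ form a basis of $\K^j$. It follows that the stabilizer of $R$ in $N_n$ is $N_R=N_{k_0}\times\Sigma_{k_1}\times\dots\times\Sigma_{k_j}$. It also follows that the orthogonal complement of the rows of $R$ is
\[
V_R=V_0\oplus V_1\oplus\dots\oplus V_j,
\]
where $V_0=\K^{J_0}$ and, for $c\geq1$, $V_c$ is the space of vectors in $\K^{J_c}$ with sum zero.

The set $X_R=U_R/N_R$ is an orbit of $U_{n-j}$, acting on the last coordinates, so it is a closed submanifold. For matrices with the same number of rows, $X_R$ and $X_{R'}$ are equal if $R'\in RN_n$ and disjoint otherwise. For $j<n$, taking row $j+1$ is a surjective submersion from $U_R$ to the unit sphere $S(V_R)$. Consequently, an $N_R$-invariant Morse--Bott function on an invariant closed submanifold of $S(V_R)$ induces a Morse--Bott function on the corresponding submanifold of $X_R$, and their critical sets correspond.

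\begin{definition}
Let $R$ be clustered with $j<n$ rows. Its successors are the matrices obtained by appending one of the following rows:
\begin{itemize}
\item for $1\leq s\leq k_0$, the vector equal to $s^{-1/2}$ on the first $s$ elements of $J_0$ and to $0$ elsewhere;
\item for $c\geq1$ and $1\leq s<k_c$, the real unit vector in $V_c$ equal to a positive constant on the first $s$ elements of $J_c$ and to a negative constant on its other elements;
\item if $\K=\CC$, each vector of the second kind multiplied by $\sqrt{-1}$.
\end{itemize}
We let $\mathcal R_0$ consist of the empty matrix, and $\mathcal R_{j+1}$ of the successors of the elements of $\mathcal R_j$. We put $C_j=\bigcup_{R\in\mathcal R_j}X_R$.
\end{definition}

Successors are again clustered, and the listed rows lie in distinct $N_R$-orbits. By induction, the union defining $C_j$ is disjoint. Moreover, $C_0=\UFl_n(\K)$, and $C_n$ is a finite set with $|\mathcal R_n|$ elements.

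\begin{lemma}\label{lem:step}
For $j<n$, there is a potential that is Morse--Bott on $C_j$, with critical set $C_j'$, and a second potential that is Morse--Bott on $C_j'$, with critical set $C_{j+1}$.
\end{lemma}
\begin{proof}
Let $\mathcal Y\subset\K^j$ be the finite set of all columns of matrices in $\mathcal R_j$. For $y\in\mathcal Y$, let $P_y\subseteq\PP^{n-1}(\K)$ be the set of lines spanned by a unit vector whose first $j$ coordinates form $y$. This is a closed submanifold: a projective subspace if $y=0$, and a sphere or a point otherwise. By construction, the first non-zero entry of every non-zero $y\in\mathcal Y$ is a positive real number. Hence the sets $P_y$ are pairwise disjoint.

If $y\neq0$, the spanning vector above is unique, so its coordinate $x$ in position $j+1$ is a smooth function on $P_y$. On $P_0$, the function $|x|^2$ is smooth. Suppose that we are given smooth functions $g_y\colon\K\to\R$ for $y\in\mathcal Y$, with $g_0$ a polynomial in $|x|^2$. We can extend the functions $g_y(x)$ on the sets $P_y$ to a single smooth function $f$ on $\PP^{n-1}(\K)$. For all $R\in\mathcal R_j$ simultaneously, the restriction of $F_f$ to $X_R$ is then induced by the function
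\[
(x_1,\dots,x_n)\mapsto\sum_{i\in J_0}g_0(x_i)+\sum_{c=1}^j\sum_{i\in J_c}g_{y_c}(x_i)
\]
on $S(V_R)$.

For the first potential, we take $g_0=0$ and $g_y(x)=a_y(\re x)^2+b_y(\im x)^2$ for $y\neq0$, where the real numbers $a_y,b_y$ are non-zero and all distinct. We obtain a real quadratic form on $V_R$. Its eigenspaces are the non-zero spaces among $V_0$, $V_c\cap\R^n$ and, in the complex case, $V_c\cap\sqrt{-1}\,\R^n$. A quadratic form is Morse--Bott on the sphere, and its critical set is the union of the unit spheres of its eigenspaces. This determines $C_j'$.

For the second potential, we take $g_0(x)=|x|^4$ and $g_y(x)=(\re x)^3+(\im x)^3$ for $y\neq0$. On each of those spheres we obtain one of the functions of Lemma \ref{lem:power sums}. It is Morse--Bott, and its critical points form the $N_R$-orbits of the rows that define the successors of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Morse}]
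The zero potential is Morse on the finite set $C_n$. We go back along the chain
\[
C_0\supseteq C_0'\supseteq C_1\supseteq\dots\supseteq C_{n-1}'\supseteq C_n,
\]
applying Lemmas \ref{lem:step} and \ref{lem:perturbation} at each inclusion. Since potentials form a vector space, we obtain a Morse potential on $C_0$ with $|\mathcal R_n|$ critical points.

Let $R\in\mathcal R_j$ have $z$ zero columns, and put $r=n-j$. Since $\sum_{c\geq1}(k_c-1)=r-z$, the matrix $R$ has $d(r-z)$ successors with $z$ zero columns. It also has one successor with $z'$ zero columns for each $0\leq z'<z$. The number $T(r,z)$ of its descendants in $\mathcal R_n$ therefore satisfies $T(0,0)=1$ and
\[
T(r,z)=d(r-z)\,T(r-1,z)+\sum_{z'<z}T(r-1,z'),
\]
where the first term is absent if $z=r$.

For $d=1$, the solution is $T(r,z)=r!$. For $d=2$, it is $T(r,z)=2^rr!\,\gamma_z$, with $\gamma_z=4^{-z}\binom{2z}z$, because $\sum_{z'<z}\gamma_{z'}=2z\gamma_z$. Hence $|\mathcal R_n|=T(n,n)$ equals $n!$ in the real case and $(2n-1)!!$ in the complex case.
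\end{proof}

\section{The number of Auerbach bases}

\subsection{Recollection of the variational description}

We recall the approach of \cite{WW,GJM}, with short proofs that cover both fields. Let $Y_n$ be the manifold of sets of $n$ linearly independent lines in $\K^n$. A norm $\|\cdot\|$ defines a continuous function on $Y_n$ by
\[
\Phi(\{\langle v_1\rangle,\dots,\langle v_n\rangle\})=\sum_{i=1}^n\log\|v_i\|-\log|\det(v_1,\dots,v_n)|.
\]
We write $\Phi_0$ for the function defined by the Euclidean norm $|\cdot|$. It is proper and non-negative, and $\Phi-\Phi_0$ is bounded, so $\Phi$ is proper and bounded below. We regard Auerbach bases, up to permutations and unit scalars, as points of $Y_n$.

A point is topologically regular for $\Phi$ if it has a neighborhood homeomorphic to a product $S\times(a,b)$ on which $\Phi$ is the second projection. The other points are called bifurcation points.

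\begin{lemma}\label{lem:variational}
The following statements hold.
\begin{enumerate}
\item Every bifurcation point of $\Phi$ is an Auerbach basis.
\item If the norm is $C^1$ away from $0$, the critical points of $\Phi$ are exactly the Auerbach bases.
\item For $\lambda\geq1$, the Auerbach bases of all norms with $\lambda^{-1}|\cdot|\leq\|\cdot\|\leq\lambda|\cdot|$ lie in one compact subset of $Y_n$.
\item $\Phi_0$ is Morse--Bott with critical set $\UFl_n(\K)$, which is therefore a deformation retract of $Y_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize $\|v_i\|=1$, and let $v^1,\dots,v^n$ be the dual basis. The differential of $\log|\det|$ with respect to the $i$-th vector is $\re v^i$.

(1) If $\|v^i\|>1$, there is $w\in\ker v^i$ with $\|v_i+w\|<1$. We use the chart in which the $j$-th line is spanned by a vector of $v_j+\ker v^j$, and we move the $i$-th vector in the direction $w$. By convexity, its norm decreases at a rate bounded away from $0$ near the given point. The derivative of $\log|\det|$ in this direction vanishes at the point. Hence $\Phi$ is locally strictly decreasing along these parallel segments, and the point is topologically regular.

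(2) A point is critical if and only if the differential of the norm at $v_i$ is $\re v^i$ for all $i$. That differential is the unique real functional of norm $1$ with value $1$ at $v_i$. As $\|\re v^i\|=\|v^i\|$, the condition is $\|v^i\|=1$.

(3) The matrix of such a basis and its inverse have entries bounded by $\lambda$.

(4) The critical set is $\UFl_n(\K)$ by (2). If $I+S$ is the Gram matrix of a basis of Euclidean unit vectors, then
\[
\Phi_0=-\tfrac12\log\det(I+S)=\tfrac14\operatorname{tr}(S^2)+O(|S|^3).
\]
The map $S$ is a submersion to the self-adjoint matrices with zero diagonal, so the normal Hessian is positive definite.
\end{proof}

\begin{theorem}[{\cite[Section 5 and Appendix]{WW}}, particular case]\label{thm:LS}
Let a connected manifold $Y$ deformation retract onto a closed submanifold $X$ that is compact. A continuous proper function on $Y$ that is bounded below has at least $\cat(X)+1$ bifurcation points.
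\end{theorem}

\begin{definition}
A norm on $\K^n$ is Morse if it is $C^2$ away from $0$ and all critical points of $\Phi$ are non-degenerate. We let $a_n(\K)$ be the least number of Auerbach bases of a Morse norm on $\K^n$.
\end{definition}

Morse norms are generic in the following sense (compare \cite[Section 6]{WW}). Let $\mathcal S$ be the space of norms whose square is $C^2$ with positive definite Hessian away from $0$, with the $C^2$ topology on the Euclidean sphere.

\begin{lemma}\label{lem:generic}
The Morse norms in $\mathcal S$ form an open and dense subset, on which the number of Auerbach bases is finite and locally constant.
\end{lemma}
\begin{proof}
Everything except density follows from Lemma \ref{lem:variational}(2) and (3) and the stability of non-degenerate critical points. For density, we may start from a smooth norm in $\mathcal S$. Choose a finite-dimensional space of smooth functions $f$ on $\PP^{n-1}(\K)$ whose differentials at any $n$ distinct points can be prescribed. For instance, take the polynomials of degree at most $2n$ in a Euclidean embedding. For small $f$, the function $\|v\|e^{f(\langle v\rangle)}$ is a norm in $\mathcal S$, and it defines $\Phi+\sum_if(\ell_i)$ on $Y_n$. The differentials of these functions form a family transverse to the zero section. By Sard's theorem, almost all of them are Morse.
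\end{proof}

\subsection{The counting theorem}

We can now combine the previous sections.

\begin{theorem}\label{thm:Auerbach}
The following statements hold for all $n\geq1$.
\begin{enumerate}
\item Every complex normed space of dimension $n$ has at least $n^2-n+1$ Auerbach bases.
\item Every Morse norm on $\K^n$ has at least $\mu_n(\K)\geq\sqrt{n!}$ Auerbach bases.
\item There is a non-empty open set of Morse norms in $\mathcal S$ with exactly $n!$ Auerbach bases if $\K=\R$, and with exactly $(2n-1)!!$ if $\K=\CC$.
\end{enumerate}
In particular, $\frac12n\log n-O(n)\leq\log a_n(\K)\leq n\log n+O(n)$.
\end{theorem}
\begin{proof}
(1) By Lemma \ref{lem:variational}(1) and (4) and Theorem \ref{thm:LS}, there are at least $\cat(\UFl_n(\CC))+1$ Auerbach bases. This number is $n^2-n+1$ by Theorem \ref{thm:category}.

(2) The function $\Phi$ is proper, bounded below and Morse. By Lemma \ref{lem:variational}(2) and (4) and the Morse inequalities, there are at least $\dim H^*(\UFl_n(\K);\F_2)$ Auerbach bases. We conclude with Corollary \ref{cor:explicit}.

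(3) Let $F_f$ be the potential of Theorem \ref{thm:Morse}, and put $\|v\|_\varepsilon=|v|\,e^{\varepsilon f(\langle v\rangle)}$. This function is absolutely homogeneous. For small $\varepsilon$, its square has positive definite Hessian away from $0$, so it is a norm in $\mathcal S$. It defines on $Y_n$ the function
\[
\Phi_0+\varepsilon\sum_if(\ell_i).
\]
By Lemma \ref{lem:variational}(2) and (3), the critical points of these functions lie in a compact set independent of $\varepsilon$. The sum $\sum_if(\ell_i)$ restricts to $F_f$ on the critical set of the Morse--Bott function $\Phi_0$. By Lemma \ref{lem:perturbation}, for small $\varepsilon>0$ the norm $\|\cdot\|_\varepsilon$ is Morse, and its Auerbach bases are as many as the critical points of $F_f$. Lemma \ref{lem:generic} gives an open set of such norms.
\end{proof}

\begin{remark}
Theorem \ref{thm:Auerbach} gives $a_2(\R)=2$ and $a_2(\CC)=3$, so (1) is sharp for $n=2$. Together with the bound $2^{\lfloor n/2\rfloor}+4$ of \cite{WW}, it gives $a_3(\R)=6$. The constants in the upper bound of Theorem \ref{thm:growth} do not depend on $p$. Hence no field of coefficients in the Morse inequalities can improve the leading term $\frac12n\log n$ of our lower bound for $\log a_n(\K)$. Whether some norms attain it remains open.
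\end{remark}

\end{document}
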